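\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{resfin}}
\newtheorem*{thmB}{Theorem \ref{subgpsep}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bd}{\partial G}

\begin{document}

\title{A short proof of the engulfing theorems for word-hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niblo and Williams derived two residual properties of a word-hyperbolic group from engulfing hypotheses. We obtain both from one ping-pong construction, which uses only a single element of the profinite closure.
\end{abstract}

\maketitle

\section{Introduction}

The profinite closure $\overline H$ of a subgroup $H$ in a group $G$ consists of the elements lying in every finite index subgroup that contains $H$. One calls $H$ separable when $\overline H=H$, and $G$ residually finite when its trivial subgroup is separable. A word-hyperbolic group which is not residually finite has recently been announced \cite{OpenAI}, so there is good reason to want criteria that apply to one group at a time. Long \cite{Long} found such a criterion for closed hyperbolic $3$-manifold groups, in terms of the following notion.

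\begin{defn}
A group $G$ \emph{engulfs} a subgroup $K$ if some finite index subgroup other than $G$ contains $K$.
\end{defn}

Niblo and Williams \cite{NW} extended Long's work to all word-hyperbolic groups. Our purpose is to give a short proof of their two theorems. Here $\Lambda K$ denotes the limit set of $K$ in the boundary $\bd$.

\begin{thmA}[Niblo, Williams]
If a word-hyperbolic group $G$ engulfs each finitely generated free subgroup $K$ with $\Lambda K\neq\bd$, then $\overline{\{1\}}$ is finite. In particular $G$ is residually finite if it is torsion free.
\end{thmA}

\begin{thmB}[Niblo, Williams]
If a word-hyperbolic group $G$ engulfs each finitely generated subgroup $K$ with $\Lambda K\neq\bd$, then $|\overline H:H|<\infty$ for every quasi-convex subgroup $H$.
\end{thmB}

We know of two earlier proofs. Both argue, as Long did and as we shall, by building a subgroup which ought to be engulfed but is not.

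\begin{itemize}
\item In \cite{NW} the first theorem is used to reduce the second to the residually finite case, and elementary subgroups $H$ are treated separately. One then finds infinite order elements of $\overline H$ with fixed points outside $\Lambda H$, replaces $H$ by a suitable finite index subgroup, and moves those elements into its closure by a lemma of Long. Only then can ping-pong be played.

\item Minasyan \cite{Min} proved sharper statements: only proper quasi-convex subgroups need be engulfed, and then $\overline H=H\,\overline{\{1\}}$. His proof also passes through the residually finite case and a finite index subgroup of $H$. It relies on Ol'shanskii's suitable elements, and on a combination theorem proved by estimates for broken geodesics.
\end{itemize}

The present proof needs none of these reductions and nothing about the geometry of $\overline H$. Suppose for the moment that $G$ acts faithfully on $\bd$, and take any $x\in\overline H\setminus H$. For each generator $g$ of $G$, chosen outside $H$, adjoin to $H$ two elements
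\[
s\qquad\text{and}\qquad t=gsx^{-1}.
\]
A finite index subgroup containing $H$, $s$ and $t$ contains $x$, and so contains $g=txs^{-1}$. This is true whatever $s$ may be. We are therefore free to choose $s$ anywhere in $G$ so as to keep the limit set small, and the conditions $x,g\notin H$ are just what ping-pong requires.

The use of ping-pong to produce profinitely dense subgroups goes back to Margulis and Soifer \cite{MS}. Adjoining $s$ and $t$ to get a subgroup $K$ makes $s$ carry the pair of cosets $(K,x^{-1}K)$ to $(K,g^{-1}K)$. Enlarging a subgroup so as to prescribe the motion of cosets is the basic step in constructions of highly transitive actions; see Hull and Osin \cite{HO}, and the version by boundary dynamics in Gelander, Glasner and Soifer \cite[Section 5]{GGS}. What we contribute is the observation that this step, for pairs of cosets, proves the engulfing theorems directly.

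The construction occupies Section 2, and the theorems are read off from it in Sections 3--5. Section 6, which they do not depend on, shows that the same construction gives Minasyan's sharper form of Theorem \ref{subgpsep}.

\section{Word-hyperbolic groups}

In this section $G$ is a word-hyperbolic group which is \emph{non-elementary}, that is, neither finite nor virtually cyclic. The limit set $\Lambda Y$ of a subset $Y\subseteq G$ is the set of its accumulation points in $\bd$. We use three standard facts; for background see \cite{GH}, and for the convergence property in (A) see \cite{Bow,Fre}.

\begin{itemize}
\item[(A)] The space $G\cup\bd$ is compact and metrisable, and $\bd$ is non-empty and has no isolated points. If elements $\gamma_k\in G$ satisfy $\gamma_k\to p\in\bd$ and $\gamma_k^{-1}\to q\in\bd$, then $\gamma_kz\to p$ uniformly for $z$ in compact subsets of $\bd\setminus\{q\}$.

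\item[(B)] For any non-empty open sets $U,V\subseteq\bd$ there is $s\in G$ with $s(\bd\setminus V)\subseteq U$. (The pairs of attracting and repelling points of infinite order elements are dense in $\bd\times\bd$; see for instance \cite[Lemma 2.1]{Gel}. Take a high power of such an element.)

\item[(C)] A quasi-convex subgroup $H$ is finitely generated, and has finite index if $\Lambda H=\bd$. (Geodesic lines with both ends in $\Lambda H$ stay uniformly close to $H$, and every element of $G$ lies on a geodesic line.)
\end{itemize}

Any sequence of distinct elements of $G$ has a subsequence as in (A). This has the following immediate consequences, in which $W\subseteq\bd$ is any non-empty open set.

\begin{itemize}
\item[(A1)] If $p\in\Lambda Y$, then $\gamma_kz\to p$ for some $z\in W$ and some distinct $\gamma_k\in Y$.
\item[(A2)] Only finitely many elements of $G$ fix $W$ pointwise.
\item[(A3)] If $H$ is a subgroup and $C\subseteq\bd\setminus\Lambda H$ is compact, then $hC$ meets $C$ for only finitely many $h\in H$.
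\end{itemize}

Let $E$ be the kernel of the action of $G$ on $\bd$. It is normal, and it is finite by (A2). The first lemma is well known.

\begin{lem}\label{moves}
An element of $G$ which fixes a non-empty open set $U\subseteq\bd$ pointwise lies in $E$.
\end{lem}

\begin{proof}
Write $G_Z$ for the pointwise stabiliser of a set $Z$, and let $z\in\bd$. After shrinking $U$, the set $Z=U\cup\{z\}$ is not dense, so (B) gives $s$ with $sZ\subseteq U$. Then $s^{-1}G_Us\leq G_Z\leq G_U$. Since $G_U$ is finite, $G_U=G_Z$, and so the given element fixes $z$.
\end{proof}

\begin{lem}\label{wander}
Let $H$ be a subgroup with $\Lambda H\neq\bd$ and let $F\subseteq G$ be finite. There is a non-empty open set $D\subseteq\bd$ such that $\gamma D\cap D=\emptyset$ for all $\gamma\in F^{-1}HF\setminus E$.
\end{lem}

\begin{proof}
The set $\Omega=\bd\setminus\Lambda H$ is non-empty, open and $H$-invariant, so it is dense by (A1). Hence $\bigcap_{f\in F}f^{-1}\Omega$ contains a compact set $C$ with non-empty interior. By (A3) applied to $FC$, only finitely many $\gamma\in F^{-1}HF\setminus E$ satisfy $\gamma C\cap C\neq\emptyset$. Start with the interior of $C$ and take these elements in turn. By Lemma \ref{moves} each moves some point of the current open set, which we shrink to a neighbourhood of that point disjoint from its own image.
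\end{proof}

We can now carry out the construction.

\begin{prop}\label{main}
Let $H$ be a subgroup with $\Lambda H\neq\bd$, and let $x\in G\setminus HE$. There is a finitely generated free subgroup $S$ such that $\langle S,x\rangle=G$ and the subgroup $K=\langle H,S\rangle$ satisfies $\Lambda K\neq\bd$.
\end{prop}

\begin{proof}
Choose generators $g_1,\dots,g_n$ of $G$ outside the subgroup $HE$: take any finite generating set, add $x$, and replace each generator $g\in HE$ by $gx$. Let $D$ be given by Lemma \ref{wander} for $F=\{1,x,g_1,\dots,g_n\}$, and choose pairwise disjoint non-empty open subsets $U_1,V_1,\dots,U_n,V_n,W$ of $D$. Using (B), pick $s_i$ with $s_i(\bd\setminus V_i)\subseteq U_i$, and put
\[
t_i=g_is_ix^{-1},\qquad S=\langle s_1,t_1,\dots,s_n,t_n\rangle .
\]
Then $\langle S,x\rangle=G$, because $g_i=t_ixs_i^{-1}$.

Call the $4n$ symbols $s_i^{\pm1},t_i^{\pm1}$ \emph{letters}, and attach open sets to them by
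\[
P(s_i)=U_i,\quad P(s_i^{-1})=V_i,\quad P(t_i)=g_iU_i,\quad P(t_i^{-1})=xV_i .
\]
By the choice of $s_i$, every letter $a$ satisfies
\begin{equation}\label{contract}
a\bigl(\bd\setminus P(a^{-1})\bigr)\subseteq P(a).
\end{equation}
Consider the list of $4n+1$ sets formed by $W$ and the $P(a)$. We claim:
\begin{equation}\label{disjoint}
\begin{gathered}
\text{if $A,A'$ are entries of the list, $h\in H$ and $hA\cap A'\neq\emptyset$,}\\
\text{then $A,A'$ are the same entry and $h\in E$.}
\end{gathered}
\end{equation}
Write the entries as displayed, $A=fB$ and $A'=f'B'$, with $f,f'\in F$ and $B,B'$ among the $U_i,V_i,W$. The element $e=f'^{-1}hf$ takes a point of $B$ into $B'$. So $e\in E$ by the choice of $D$, and hence $B=B'$. If the entries were different, then $\{f,f'\}$ would be $\{1,g_i\}$ or $\{1,x\}$, and $hf=f'e$ would put $g_i$ or $x$ in $HE$. Thus they are the same, and $h=fef^{-1}\in E$. This proves \eqref{disjoint}.

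What remains is Klein's ping-pong argument. Since $E$ is normal, every $k\in K$ has an expression
\begin{equation}\label{word}
k=h_0a_1h_1\cdots a_mh_me\qquad(h_j\in H,\ a_j\text{ letters},\ e\in E)
\end{equation}
which is \emph{reduced}, meaning that $h_j\notin E$ whenever $a_{j+1}=a_j^{-1}$; one with $m$ least will do. For any reduced expression,
\begin{equation}\label{tail}
h_ja_{j+1}\cdots a_mh_mW\ \text{ is disjoint from }\ P(a_j^{-1})\qquad(1\leq j\leq m).
\end{equation}
For $j=m$ this is \eqref{disjoint}. If it holds for $j+1$, then by \eqref{contract} the set on the left lies in $h_jP(a_{j+1})$, which misses $P(a_j^{-1})$ by \eqref{disjoint} and reducedness. So \eqref{tail} follows by downward induction.

If $m\geq1$ we conclude that $kW\subseteq h_0P(a_1)$, which misses $W$. The case where $e$ and all the $h_j$ are trivial shows that $S$ is free on the $s_i$ and $t_i$. If $m=0$, then \eqref{disjoint} shows that $kW$ misses $W$ unless $k\in E$. Hence only finitely many $k\in K$ satisfy $kW\cap W\neq\emptyset$, and (A1) gives $\Lambda K\cap W=\emptyset$.
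\end{proof}

\section{Separability}

In terms of profinite closures, Proposition \ref{main} reads as follows.

\begin{lem}\label{closure}
Let $G$ be a non-elementary word-hyperbolic group and $H$ a subgroup with $\Lambda H\neq\bd$. Suppose that $G$ engulfs $K=\langle H,S\rangle$ whenever $S$ is a finitely generated free subgroup and $\Lambda K\neq\bd$. Then $\overline H\subseteq HE$.
\end{lem}

\begin{proof}
Otherwise apply Proposition \ref{main} to some $x\in\overline H\setminus HE$. A finite index subgroup containing the resulting $K$ contains $H$, hence $x$, and hence $\langle S,x\rangle=G$. So $K$ is not engulfed, a contradiction.
\end{proof}

In an elementary group every subgroup is separable, since the group is residually finite and each subgroup is finite or of finite index. In the proofs below we may therefore take $G$ to be non-elementary.

\section{Almost residual finiteness}

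\begin{thm}\label{resfin}
If a word-hyperbolic group $G$ engulfs each finitely generated free subgroup $K$ with $\Lambda K\neq\bd$, then $\overline{\{1\}}$ is finite. In particular $G$ is residually finite if it is torsion free.
\end{thm}

\begin{proof}
Lemma \ref{closure} with $H=\{1\}$ shows that $\overline{\{1\}}$ lies in the finite group $E$.
\end{proof}

\section{Almost separability of subgroups}

\begin{thm}\label{subgpsep}
If a word-hyperbolic group $G$ engulfs each finitely generated subgroup $K$ with $\Lambda K\neq\bd$, then $|\overline H:H|<\infty$ for every quasi-convex subgroup $H$.
\end{thm}

\begin{proof}
We use (C). If $\Lambda H=\bd$, then $H$ has finite index in $G$. If not, then Lemma \ref{closure} applies, as $H$ is finitely generated. It gives $\overline H\subseteq HE$, so $|\overline H:H|\leq|E|$.
\end{proof}

Note that the bound $|\overline H:H|\leq|E|$ has been proved for every finitely generated $H$ with $\Lambda H\neq\bd$, quasi-convex or not.

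\section{Engulfing only quasi-convex subgroups}

To recover Minasyan's form of Theorem \ref{subgpsep} we need one more property of the subgroup already constructed.

\begin{lem}\label{qc}
If $H$ is quasi-convex, then so is the subgroup $K$ built in the proof of Proposition \ref{main}.
\end{lem}

\begin{proof}
For each letter $a$, the closed sets $a(\bd\setminus P(a^{-1}))$ and $\bd\setminus P(a)$ are disjoint by \eqref{contract}. Let $Y_a$ and $Y_a'$ consist of the elements of $G$ taking $W$ into the first and the second of them respectively. By (A1), $\Lambda Y_a$ and $\Lambda Y_a'$ are disjoint. By compactness of $G\cup\bd$, the Gromov products $(y\cdot y')_1$ with $y\in Y_a$ and $y'\in Y_a'$ are therefore bounded.

Take $k\in K$ with a reduced expression \eqref{word}. Put $u_0=1$, $u_{m+1}=k$, and $u_j=h_0a_1\cdots a_{j-1}h_{j-1}$ for $1\leq j\leq m$. For these $j$, statement \eqref{tail} gives $u_j^{-1}k\in Y_{a_j}$. Applied to the reduced expression $h_m^{-1}a_m^{-1}\cdots a_1^{-1}h_0^{-1}$, it gives $u_j^{-1}\in Y'_{a_j}$. Thus $(1\cdot k)_{u_j}$ is bounded independently of $k$ and $j$, and every $u_j$ is uniformly close to a point $p_j$ of a geodesic $[1,k]$. We take $p_0=1$ and $p_{m+1}=k$.

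The subsegments $[p_j,p_{j+1}]$ cover $[1,k]$, and each is uniformly close to a geodesic $[u_j,u_{j+1}]$, because quadrilaterals are slim. The two ends of the latter are uniformly close to one left coset of $H$ in $K$, namely $H$ if $j=0$ and $u_ja_jH$ otherwise. As $H$ is quasi-convex, $[1,k]$ lies in a uniform neighbourhood of $K$.
\end{proof}

\begin{thm}[{Minasyan \cite[Theorem 2]{Min}}]
Suppose that a word-hyperbolic group $G$ engulfs all its proper quasi-convex subgroups, and put $N=\overline{\{1\}}$. Then $N$ is finite, and $\overline H=HN$ for every quasi-convex subgroup $H$.
\end{thm}

\begin{proof}
By Lemma \ref{qc}, the proof of Lemma \ref{closure} gives $\overline H\subseteq HE$ for every quasi-convex $H$ with $\Lambda H\neq\bd$. The same inclusion holds when $\Lambda H=\bd$, by (C). In particular $N\leq E$. Since $E$ is finite, there is a finite index subgroup $G_0$ with $G_0\cap E=N$. The subgroup $H_0=H\cap G_0$ is quasi-convex, so $\overline{H_0}\subseteq H_0E\cap G_0=H_0N$. As $H$ is a finite union of cosets $hH_0$, it follows that $\overline H\subseteq HN$. The reverse inclusion is clear.
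\end{proof}

Our free subgroup $S$ has rank $2n$, so the construction does not give the further refinement in \cite[Theorem 1]{Min}, where the free subgroups to be engulfed have rank equal to the size of a given generating set.

\end{document}
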